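\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\one}{\mathbf{1}}

\title{Strategyproof Facility Location with Candidate Sites:\\ Randomization Is Not Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of opening $k$ facilities at a given set of candidate sites when $n$ agents have private locations and each agent uses the nearest facility. If facilities may be placed anywhere, a randomized strategyproof mechanism for two facilities is within a factor of $4$ of the optimal social cost in every metric space. With candidate sites, the known guarantee for two facilities on the line is $2n-3$, and it has remained open whether randomization gives a constant. We show that it does not. For every fixed $k\ge2$, there are candidate sets on the line for which every mechanism that is strategyproof in expectation has approximation ratio $\Omega(\sqrt n/\log^{5/2}n)$. The mechanism may use the agents' exact reported locations and may be tailored to the candidate set. A polynomial lower bound already holds with $k+2$ candidates. Together with known mechanisms, this determines when a ratio independent of $n$ can be guaranteed: exactly when $k=1$ or at most one candidate is left out. Finally, we show that in Euclidean space no fixed number of facilities allows a strategyproof mechanism to come within a constant factor of the optimal cost of two facilities.
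\end{abstract}

\section{Introduction.}

Many public decisions select a few options from a short list. A city builds clinics on plots that it already owns, a transit authority chooses among feasible station sites, and an electorate fills a committee from the people who agreed to stand \citep{CC83}. In each case a person cares mainly about the selected option that suits her best. The planner would like to serve the population well. However, the planner must learn people's preferences by asking, and they may gain by answering falsely. This paper measures how much efficiency is lost when such gains are ruled out.

In the standard model, agents and \emph{candidates} are points of a metric space. The candidates are public and the agents' locations are private. A mechanism receives reported locations and opens facilities at $k$ candidates. An agent's cost is her distance to the nearest facility, and the social cost is the sum of these distances. This is the $k$-median problem with specified facility sites. It is also a model of committee elections with spatial preferences.

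Two special cases admit good mechanisms. With one facility, choosing the favorite candidate of a random agent is strategyproof and is within a factor of $3$ of the optimum \citep{FFG16}. With two facilities that may be placed anywhere, the Proportional mechanism of \citet{LSWZ10} is strategyproof and is within a factor of $4$. The second result is a standard illustration of the value of randomization, because deterministic mechanisms cannot beat $n-2$ even on the line \citep{FT14}. For two facilities \emph{and} candidate sites, however, the best guarantee that we know of in terms of $n$ is the deterministic ratio $2n-3$ on the line \citep{TWZZ20}. This leaves three questions.
\begin{quote}
\emph{Can randomization give a constant approximation ratio when two or more facilities must be chosen from a set of candidates? Does it help if the list of candidates is short? Does it help if the mechanism may open more facilities than the optimum?}
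\end{quote}

We answer all three. First, randomization does not give a constant ratio, or even a subpolynomial one. For every fixed $k\ge2$, there are candidate sets on the line for which every strategyproof mechanism has ratio
\[
\Omega\!\left(\sqrt n\left(\frac{\log\log n}{\log n}\right)^{5/2}\right)
\]
(Corollary~\ref{cor:sqrt}). We assume only strategyproofness in expectation. The mechanism need not be anonymous or continuous, and it may use all of the cardinal information in the reports. To our knowledge, no lower bound that grows with $n$ was previously known for this class of mechanisms. We do not determine the optimal ratio: for two facilities on the line, a gap remains between our bound and $2n-3$.

Second, a short list helps only in the most extreme case. With $k+2$ candidates on the line, and hence with four candidates when $k=2$, the ratio can already be forced to be $\Omega(n^{1/6})$ (Corollary~\ref{cor:few}). A ratio of $3$ is attainable with $k+1$ candidates \citep{CLW20}. We therefore obtain a complete classification of the numbers of facilities and candidates for which a ratio independent of $n$ can be guaranteed (Corollary~\ref{cor:char}).

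Third, no fixed number of additional facilities restores a constant ratio. For every $K$ and $\alpha$, there is a candidate set in Euclidean space on which, for large $n$, no strategyproof mechanism with $K$ facilities is within a factor $\alpha$ of the best \emph{two} facilities (Theorem~\ref{thm:extra}). This holds even if $K$ bounds only the expected number of facilities.

All three results come from one kind of manipulation. Consider a group of agents who are almost indifferent between two candidates $a$ and $b$. They slightly prefer $a$, but a claim to $b$ is stronger because $b$ is farther from the other facilities. When there is little competition for facilities, the mechanism must give the group $a$. When there is more competition, it must sometimes give them $b$, since otherwise they would pretend to be at $b$. An agent who really is at $b$ can therefore obtain a facility by faking a competing claim somewhere else. To prevent this, the mechanism has to open both $a$ and $b$, and it does not have enough facilities to do so.

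\subsection{Related literature.}

\paragraph{Unrestricted facility location.}
\citet{PT13} introduced approximate mechanism design without money, with facility location as the main example; see \citet{CFLLW21} for a survey. For two facilities, the ratio of $4$ due to \citet{LSWZ10} was recently lowered to $11/3$ in Ptolemaic spaces by \citet{MP26}, who also prove a lower bound of $(1+\sqrt2)/2$. \citet{Jia26} obtains about $3.519$ on the line. \citet{AMS26} and \citet{Jia26} give constant ratios for three facilities on the line. These mechanisms open facilities at reported locations, which is not possible in our setting.

\paragraph{Candidate sites.}
For one facility, \citet{FFG16} show that the optimal randomized ratio on the line is $2$. They also show that strategyproof randomized mechanisms that use exact locations form a strictly larger class than those that use only rankings or favorite candidates. Our lower bounds apply to this largest class. \citet{SB15}, \citet{TWZZ20} and \citet{Wal20} study several identical facilities at restricted sites. \citet{KV26} obtain constant ratios in a different model, in which two facilities are distinguishable and each agent pays her total distance to the facilities that she is publicly known to approve.

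Our proofs use two familiar devices. One is to place agents near the boundary between two candidates, as in the single-facility lower bounds of \citet{FFG16}. The other is the observation that agents at a common location cannot gain from a joint deviation \citep{LSWZ10}.

\paragraph{Metric committee elections.}
Strong lower bounds are known when the mechanism has less information. \citet{CSV22} show that rules that see only rankings have distortion linear in $n$ for two winners and unbounded distortion for three or more. These bounds do not involve incentives. The closest work to ours is that of \citet{ARWZ22}, in which each voter reports only a favorite candidate. For two winners in multidimensional Euclidean space, they prove that randomized strategyproof mechanisms have distortion at least $\sigma/6$, where $\sigma$ is the ratio of the largest to the smallest distance between candidates. In our setting the mechanism sees every distance and could compute an optimal solution, so the entire loss is due to incentives.

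\section{Model.}

Let $(X,d)$ be a metric space and let $C\subseteq X$ be a finite set of candidates. There are $n$ agents, and agent $i$ has a private location $x_i\in X$. A \emph{profile} is a vector $\bx=(x_1,\dots,x_n)\in X^n$. An \emph{outcome} is a nonempty set $F\subseteq C$ with $|F|\le k$. We allow fewer than $k$ facilities, which only makes our lower bounds stronger. The cost of an agent at $x$ is $d(x,F)=\min_{c\in F}d(x,c)$. The social cost and the optimal social cost are
\[
\SC(\bx,F)=\sum_{i=1}^n d(x_i,F)
\qquad\text{and}\qquad
\OPT_k(\bx)=\min_{F\subseteq C,\ 1\le|F|\le k}\SC(\bx,F).
\]

A \emph{mechanism} maps each reported profile to a probability distribution over outcomes. It may depend on $X$, $C$, $k$ and $n$ in any way. We write $\Prob_{\bx}$ and $\E_{\bx}$ for probability and expectation over the outcome $F$ at the reported profile $\bx$.

\begin{definition}[Strategyproofness]
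A mechanism is \emph{strategyproof} (in expectation) if, for every profile $\bx$, agent $i$ and report $x_i'\in X$,
\[
\E_{\bx}[d(x_i,F)]\le \E_{(x_i',\bx_{-i})}[d(x_i,F)].
\]
\end{definition}

\begin{definition}[Approximation ratio]
A mechanism is an \emph{$\alpha$-approximation} if $\E_{\bx}[\SC(\bx,F)]\le\alpha\,\OPT_k(\bx)$ for every profile $\bx$. Its \emph{ratio} is the infimum of all such $\alpha$.
\end{definition}

We apply strategyproofness through the following standard consequence, which \citet{LSWZ10} call partial group strategyproofness.

\begin{lemma}[Agents at a common location]\label{lem:group}
Suppose that all agents in a set $S$ are at the same point $x$ in the profile $\bx$, and that $\bx'$ agrees with $\bx$ outside $S$. Then every strategyproof mechanism satisfies $\E_{\bx}[d(x,F)]\le\E_{\bx'}[d(x,F)]$.
\end{lemma}

Proofs that are not given in the main text are in Appendix~\ref{app}.

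\section{Existing mechanisms.}

Proposition~\ref{prop:known} collects the positive results against which our lower bounds should be read. None of them is new. We include a short proof of part (iv), since Corollary~\ref{cor:char} uses it.

\begin{proposition}[Known guarantees]\label{prop:known}
There is a strategyproof mechanism with ratio at most
\begin{enumerate}
\item[(i)] $3$, in every metric space, if $k=1$ \citep{FFG16};
\item[(ii)] $4$, in every metric space, if $k=2$ and every point of $X$ is a candidate \citep{LSWZ10};
\item[(iii)] $2n-3$, if $k=2$, $n\ge2$ and $X=\R$ \citep{TWZZ20};
\item[(iv)] $3$, in every metric space, if $|C|=k+1$ \citep{CLW20}.
\end{enumerate}
\end{proposition}

Part (ii) suggests a natural approach for two facilities: move each agent to her nearest candidate and run the Proportional mechanism on $C$. This keeps the ratio constant, but it is not strategyproof. An agent between two candidates may prefer to be counted at the slightly farther one, because this gives her a larger chance of being selected. The next section shows that the difficulty cannot be removed by any other treatment of such agents.

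\section{Lower bounds on the line.}

\subsection{A family of instances.}\label{sec:instances}

Fix $k\ge2$. Let $\alpha$, $J$, $L$ and $n$ be positive integers such that
\begin{equation}\label{eq:conditions}
L\ge16J,\qquad L^J\ge32\alpha^2,\qquad n-k\ge2^{13}\alpha^2L^2J^3.
\end{equation}
Define
\[
m=64\alpha LJ^2,\qquad M=n-m-(k-1),\qquad H=4\alpha m,\qquad W=ML^J.
\]
The last condition in \eqref{eq:conditions} gives $M\ge2^{12}\alpha^2L^2J^3=64J\alpha mL$. Hence
\begin{equation}\label{eq:eps}
\varepsilon:=\frac{\alpha mL}{M}\le\frac1{64J}
\qquad\text{and}\qquad W\ge M\ge H\ge1.
\end{equation}
The candidate set consists of the following $k+J+1$ points of $\R$:
\[
0,\qquad c_j=L^j\quad(0\le j\le J),\qquad v=-H,\qquad w_i=-H-iW\quad(1\le i\le k-2).
\]
The points $w_i$ serve only to use up $k-2$ facilities, and they are absent when $k=2$. The spacing of the candidates gives
\begin{equation}\label{eq:spacing}
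c_j\notin F\ \Longrightarrow\ d(c_j,F)\ge(1-1/L)\,c_j .
\end{equation}

We write $(y,z)$ for the profile that has $M$ \emph{residents} at $0$, a \emph{group} of $m$ agents at $y$, a \emph{lone agent} at $z$, and one agent at each $w_i$. Each agent has the same role in all of these profiles. Figure~\ref{fig} shows the relevant points.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\draw (-0.5,0)--(12.5,0);
\foreach \p/\t in {0/{$v$},4/{$0$},5.3/{$a=c_j$},12/{$b=c_{j+1}$}}{
  \fill (\p,0) circle (2.5pt);
  \node[below] at (\p,-0.1) {\small \t};}
\node at (8.5,0) {$\times$};
\node[below] at (8.5,-0.1) {\small $g$};
\node[above] at (4,0.1) {\small residents};
\node[above] at (8.5,0.1) {\small group};
\node[above] at (12,0.1) {\small lone agent};
\draw[->,dashed] (12,0.8) .. controls (9,1.9) and (2,1.9) .. (0.05,0.25);
\end{tikzpicture}
\caption{The profile $(g,b)$ in the proof of Theorem~\ref{thm:line}, not to scale. Dots are candidates, and $g$ is just left of the midpoint of $a$ and $b$. The dashed arrow is the lone agent's deviation. Other candidates are not shown.}
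\label{fig}
\end{figure}

Opening $0$, all of the $w_i$, and one further candidate gives two bounds on the optimum:
\begin{equation}\label{eq:opt}
\OPT_k(y,z)\le m|y|\quad\text{if }z\in C,
\qquad\qquad
\OPT_k(y,z)\le|z|\quad\text{if }y\in C.
\end{equation}
For a given mechanism, let
\[
p_j=\Prob_{(c_j,v)}[c_j\in F].
\]
This is the probability that the group obtains a facility at its own location $c_j$ when it competes with a lone agent at $v$. Lemma~\ref{lem:ends} says that an efficient mechanism must favor the lone agent when the group is close to the residents, and must favor the group when it is far from them. It does not use strategyproofness.

\begin{lemma}[The two ends]\label{lem:ends}
Every $\alpha$-approximation satisfies $p_0\le1/4$ and $p_J\ge3/4$.
\end{lemma}

\subsection{The impossibility result.}

Theorem~\ref{thm:line} shows that strategyproofness does not let $p_j$ rise as far as Lemma~\ref{lem:ends} requires. Suppose that $p_{j+1}$ is noticeably larger than $p_j$, and place the group just left of the midpoint of $c_j$ and $c_{j+1}$. When the lone agent is at $v$, the mechanism must open $c_{j+1}$ with probability at least about $p_{j+1}-p_j$. It must then do the same when the lone agent is at $c_{j+1}$, or she would report $v$. In that profile the group can almost guarantee itself $c_j$, so opening $c_{j+1}$ as well displaces the residents.

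\begin{theorem}[Impossibility on the line]\label{thm:line}
Let $k\ge2$, and let $\alpha$, $J$, $L$ and $n$ be positive integers that satisfy \eqref{eq:conditions}. There is a set of $k+J+1$ candidates on the line for which no strategyproof mechanism for $n$ agents is an $\alpha$-approximation.
\end{theorem}

\begin{proof}
Take the instance of Section~\ref{sec:instances}, and suppose that it has a strategyproof $\alpha$-approximation. We prove that
\begin{equation}\label{eq:step}
p_{j+1}-p_j\le\frac7{16J}\qquad\text{for every }j\in\{0,\dots,J-1\}.
\end{equation}
Summing over $j$ then gives $p_J-p_0\le7/16$, which contradicts Lemma~\ref{lem:ends}.

Fix $j$, and put
\[
a=c_j,\qquad b=c_{j+1}=La,\qquad \kappa=\frac1{8J},\qquad g=\frac{a+b-\kappa a}{2}.
\]
Then $a<g<b$ and $b-g=(g-a)+\kappa a$, so $a$ is the candidate nearest to $g$. Define the \emph{excess cost} of an agent at $g$ by
\[
e(F)=d(g,F)-(g-a)\ge0.
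\]
By \eqref{eq:opt}, the $M$ residents pay at most $\alpha mb$ in total, in expectation, at each of the profiles $(b,v)$ and $(g,v)$. Therefore
\begin{equation}\label{eq:residents}
\E_{(b,v)}[d(0,F)]\le\varepsilon a
\qquad\text{and}\qquad
\E_{(g,v)}[d(0,F)]\le\varepsilon a.
\end{equation}
We bound the two probabilities $q=\Prob_{(g,v)}[b\in F]$ and $q'=\Prob_{(g,b)}[b\in F]$.

\paragraph{Step 1: a lower bound on $q$.}
Every outcome $F$ satisfies
\[
e(F)\le\kappa a+a\,\one[b\notin F]+d(0,F).
\]
Indeed, if $b\in F$ then $e(F)\le\kappa a$, and in all cases $d(g,F)\le g+d(0,F)$. A group at $g$ can report $b$. Lemma~\ref{lem:group} and \eqref{eq:residents} therefore give
\begin{equation}\label{eq:upper}
\E_{(g,v)}[e(F)]\le\E_{(b,v)}[e(F)]\le a\,(\kappa+1-p_{j+1}+\varepsilon).
\end{equation}
A group at $a$ can report $g$. Lemma~\ref{lem:group} and \eqref{eq:spacing} therefore give
\begin{equation}\label{eq:lower}
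\E_{(g,v)}[d(a,F)]\ge\E_{(a,v)}[d(a,F)]\ge a\,(1-1/L)(1-p_j)\ge a\,(1-p_j-1/L).
\end{equation}
To combine these bounds, we claim that every outcome $F$ satisfies
\begin{equation}\label{eq:pointwise}
d(a,F)\le e(F)+a\,\one[b\in F]+d(0,F).
\end{equation}
Let $c\in F$ be a facility nearest to $g$. No candidate lies strictly between $a$ and $b$, so there are three cases. If $c\le a$, then $d(a,F)\le a-c=e(F)$. If $c=b$, then the indicator equals $1$. If $c>b$, then $c\ge Lb$, and so $e(F)\ge c-b\ge a$. In the last two cases \eqref{eq:pointwise} follows from $d(a,F)\le a+d(0,F)$.

Take expectations in \eqref{eq:pointwise} at the profile $(g,v)$, apply \eqref{eq:residents}, \eqref{eq:upper} and \eqref{eq:lower}, and divide by $a$. This yields
\begin{equation}\label{eq:q}
q\ge p_{j+1}-p_j-\frac1L-\kappa-2\varepsilon.
\end{equation}

\paragraph{Step 2: a lower bound on $q'$.}
At the profile $(g,b)$, the lone agent is at $b$. By \eqref{eq:spacing}, her expected cost is at least $b(1-1/L)(1-q')\ge b(1-q'-1/L)$. If she reports $v$, the profile becomes $(g,v)$. Since $d(b,F)\le b\,\one[b\notin F]+d(0,F)$, inequality \eqref{eq:residents} shows that her expected cost is then at most $b(1-q)+\varepsilon a\le b(1-q+\varepsilon)$. Strategyproofness gives
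\begin{equation}\label{eq:qprime}
q'\ge q-\frac1L-\varepsilon.
\end{equation}

\paragraph{Step 3: an upper bound on $q'$.}
At the profile $(g,b)$, the group can report $a$. The triangle inequality gives $e(F)\le d(a,F)$, and \eqref{eq:opt} gives $\OPT_k(a,b)\le b$. By Lemma~\ref{lem:group} and the approximation guarantee,
\[
\E_{(g,b)}[e(F)]\le\E_{(a,b)}[e(F)]\le\E_{(a,b)}[d(a,F)]\le\frac{\alpha b}{m}.
\]
If $a\notin F$, then $e(F)\ge\min\{\kappa a,(1-1/L)a\}=\kappa a$. Markov's inequality gives
\[
\Prob_{(g,b)}[a\notin F]\le\frac{\alpha L}{\kappa m}=\frac1{8J}.
\]
Now suppose that $F$ contains both $a$ and $b$. If some $w_i$ is not in $F$, the agent at $w_i$ pays at least $W\ge Ma$. Otherwise $F=\{a,b,w_1,\dots,w_{k-2}\}$, and each resident pays $a$. In both cases the social cost is at least $Ma$. Since $\OPT_k(g,b)\le mb$ by \eqref{eq:opt},
\[
\Prob_{(g,b)}[a\in F\text{ and }b\in F]\le\frac{\alpha mb}{Ma}=\varepsilon.
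\]
Adding the last two bounds gives
\begin{equation}\label{eq:qupper}
q'\le\frac1{8J}+\varepsilon.
\end{equation}

Finally, \eqref{eq:q}, \eqref{eq:qprime} and \eqref{eq:qupper}, together with $L\ge16J$ and \eqref{eq:eps}, imply
\[
p_{j+1}-p_j\le\frac2L+\kappa+\frac1{8J}+4\varepsilon
\le\frac3{8J}+\frac1{16J}=\frac7{16J}.
\]
This is \eqref{eq:step}.
\end{proof}

\subsection{Consequences.}

The parameter $J$ trades the number of candidates against the strength of the bound. Taking $J$ of order $\log n/\log\log n$ gives our main quantitative result.

\begin{corollary}[A square-root lower bound]\label{cor:sqrt}
There is an absolute constant $\delta>0$ with the following property. For every $k\ge2$ and every sufficiently large $N=n-k$, there is a candidate set on the line for which every strategyproof mechanism has ratio at least
\[
\delta\sqrt N\left(\frac{\log\log N}{\log N}\right)^{5/2}.
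\]
\end{corollary}

Keeping $J$ fixed gives polynomial bounds with few candidates.

\begin{corollary}[Few candidates]\label{cor:few}
Fix $k\ge2$ and $J\ge1$. For every sufficiently large $n$, there is a set of $k+J+1$ candidates on the line for which every strategyproof mechanism has ratio $\Omega\big(n^{J/(2J+4)}\big)$. In particular, $k+2$ candidates suffice for a lower bound of $\Omega(n^{1/6})$.
\end{corollary}

Neither the assumption $k\ge2$ nor the number $k+2$ can be lowered. Corollary~\ref{cor:few} and parts (i) and (iv) of Proposition~\ref{prop:known} give the following classification.

\begin{corollary}[Characterization: bounded ratio]\label{cor:char}
For integers $s>k\ge1$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] For every metric space, every set of $s$ candidates and every $n$, there is a strategyproof $3$-approximation.
\item[(ii)] There is a constant $\alpha$ such that, for every set of $s$ candidates on the line and every $n$, there is a strategyproof $\alpha$-approximation.
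\item[(iii)] $k=1$ or $s=k+1$.
\end{enumerate}
\end{corollary}

\paragraph{Comparison with \citet{LSWZ10}.}
Every profile in the proof of Theorem~\ref{thm:line} has at most one occupied point that is not a candidate. Such a point is necessary. If agents could be located only at candidates, Proposition~\ref{prop:known}(ii) would give a ratio of $4$ for two facilities on the same candidate set.

\section{Mechanisms with additional facilities.}

The proof of Theorem~\ref{thm:line} finds a profile at which the mechanism is short of exactly one facility. One might therefore hope that a few spare facilities would restore a constant ratio. In this section a mechanism may return any nonempty set $F\subseteq C$, and we compare it with the optimum for two facilities. Theorem~\ref{thm:extra} says that no fixed number of facilities is enough.

\begin{theorem}[Impossibility with any fixed number of facilities]\label{thm:extra}
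For all positive integers $K$ and $\alpha$, there is a finite candidate set in a finite-dimensional Euclidean space with the following property. For every sufficiently large $n$, no strategyproof mechanism satisfies
\[
\E_{\bx}\big[|F|\big]\le K
\qquad\text{and}\qquad
\E_{\bx}[\SC(\bx,F)]\le\alpha\,\OPT_2(\bx)
\]
at every profile $\bx$.
\end{theorem}

Since $\OPT_k\le\OPT_2$, the same conclusion holds against the optimum for any $k\ge2$.

A large population at the origin forces a facility there, so it is convenient to treat that facility as given. An \emph{arena} is a pair $(Y,D)$ of finite sets $D\subseteq Y$ in a Euclidean space, where the points of $D$ are nonzero and pairwise orthogonal. The points of $Y$ are the possible locations, and the points of $D$ are the candidates other than the origin. The \emph{gain} of $y\in Y$ from a set $F\subseteq D$ is
\[
\gamma(y,F)=\|y\|-d(y,F\cup\{0\}).
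\]
A candidate orthogonal to $y$ is farther from $y$ than the origin is, so it does not affect the gain of $y$. In particular,
\begin{equation}\label{eq:owngain}
\gamma(c,F)=\|c\|\cdot\one[c\in F]\qquad\text{for }c\in D.
\end{equation}

\begin{definition}[Admissible rule]\label{def:admissible}
A \emph{rule} for $N$ agents on an arena $(Y,D)$ maps each profile in $Y^N$ to a distribution over subsets of $D$. It is \emph{$\alpha$-admissible} if
\begin{enumerate}
\item[(A1)] no agent can increase her expected gain by misreporting; and
\item[(A2)] for every profile $\bx$ and every $c\in D$,
\[
|\{i:x_i=c\}|\cdot\|c\|\cdot\Prob_{\bx}[c\notin F]\le\alpha\Big(1+\sum_{i:\,x_i\ne c}\|x_i\|\Big).
\]
\end{enumerate}
\end{definition}

Lemma~\ref{lem:many} says that admissible rules can be forced to open arbitrarily many facilities. Its proof is an induction with two cases. In the first, a group keeps a facility while a smaller population forces many others, and the count goes up. In the second, the smaller population can push the group away from its better candidates. The manipulation behind Theorem~\ref{thm:line} is then available for many different candidates, and all of them must be opened with constant probability at a single profile.

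\begin{lemma}[Forcing many facilities]\label{lem:many}
For all integers $\alpha\ge1$ and $t\ge0$, there are an arena and a number $N$ such that every $\alpha$-admissible rule for $N$ agents has a profile $\bx$ with $\E_{\bx}[|F|]\ge t/3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Apply Lemma~\ref{lem:many} with $t=3K+1$ to obtain $(Y,D)$ and $N$, and let $C=D\cup\{0\}$. Suppose that a mechanism with the stated properties exists for infinitely many $n$. For each such $n>N$, fix $n-N$ agents at the origin and restrict the reports of the other $N$ agents to $Y$. This gives a map $h_n$ from $Y^N$ to distributions over nonempty subsets of $C$. Both $Y^N$ and $C$ are finite, so a subsequence of these maps converges to a map $h$.

The optimal cost of every profile under consideration is at most $N\max_{y\in Y}\|y\|$. An outcome that omits the origin costs at least $(n-N)\min_{c\in D}\|c\|$. Hence $h$ opens the origin with probability one at every profile.

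We claim that the rule that draws an outcome from $h$ and deletes the origin is $\alpha$-admissible. The strategyproofness inequalities pass to the limit. When the origin is open, the cost of an agent at $y$ is $\|y\|$ minus her gain, so (A1) holds. The approximation guarantee also passes to the limit, as a bound on the total expected cost of the $N$ agents. By \eqref{eq:owngain}, an agent at $c\in D$ pays $\|c\|$ whenever $c$ is not opened. The outcome $\{0,c\}$ costs at most $\sum_{i:x_i\ne c}\|x_i\|$. This gives (A2).

The rule opens at most $K$ facilities in expectation at every profile. Since $t/3>K$, this contradicts Lemma~\ref{lem:many}.
\end{proof}

\section{Discussion and open questions.}

Randomized strategyproof mechanisms achieve a constant ratio when there are candidate sites and one facility, and also when there are two facilities and no restriction on sites. We have shown that no constant ratio is possible once the two features are combined. Table~\ref{tab} places our results beside the earlier ones.

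\begin{table}[ht]
\centering
\caption{Worst-case ratios of randomized strategyproof mechanisms for social cost. The first row is from \citet{FFG16}. The constant lower bound in the second row is from \citet{MP26}. The other upper bounds are from Proposition~\ref{prop:known}.}
\label{tab}
\medskip
\small
\begin{tabular}{lll}
\toprule
\textbf{Setting} & \textbf{Upper bound} & \textbf{Lower bound}\\
\midrule
$k=1$, line & $2$ & $2$\\
$k=2$, unrestricted sites, any metric & $4$ & $(1+\sqrt2)/2$\\
$k+1$ candidates, any metric & $3$ & --\\
$k=2$, four candidates, line & $2n-3$ & $\Omega(n^{1/6})$ (Corollary~\ref{cor:few})\\
$k=2$, line & $2n-3$ & $\Omega(\sqrt n/\log^{5/2}n)$ (Corollary~\ref{cor:sqrt})\\
fixed $k\ge3$, line & -- & $\Omega(\sqrt n/\log^{5/2}n)$ (Corollary~\ref{cor:sqrt})\\
$K$ facilities against $\OPT_2$, Euclidean & -- & no constant (Theorem~\ref{thm:extra})\\
\bottomrule
\end{tabular}
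\end{table}

Several questions remain. The first is the exact growth rate for two facilities on the line. Our argument needs the group to outnumber the lone agent by a factor of about $\alpha$, and the residents to outnumber the group by another such factor. It therefore stops at about $\sqrt n$, and we do not know a strategyproof mechanism with sublinear ratio. The second is whether any ratio that depends only on $n$ and $k$ is attainable for $k\ge3$ on the line. Without candidate sites, a ratio of $n$ is attainable for every $k$ \citep{FT16}. Finally, the dimension in Theorem~\ref{thm:extra} grows with $K$. It would be interesting to know whether a fixed number of spare facilities suffices on the line, and how fast the number of facilities must grow with $n$ in general.

\begin{thebibliography}{99}
\small

\bibitem[Auricchio et~al.(2022)]{ARWZ22}
Auricchio, G., Z. Ren, Z. Wang, and J. Zhang. 2022. On the distortion of multi-winner election using single-candidate ballots. arXiv:2205.09386.

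\bibitem[Aziz et~al.(2026)]{AMS26}
Aziz, H., S. Mackenzie, and M. Suzuki. 2026. Anchoring for truthfulness: The random-anchor volume mechanism for multi-facility location. arXiv:2608.16550.

\bibitem[Caragiannis et~al.(2022)]{CSV22}
Caragiannis, I., N. Shah, and A.~A. Voudouris. 2022. The metric distortion of multiwinner voting. \emph{Artificial Intelligence} 313.

\bibitem[Chamberlin and Courant(1983)]{CC83}
Chamberlin, J.~R., and P.~N. Courant. 1983. Representative deliberations and representative decisions: Proportional representation and the Borda rule. \emph{American Political Science Review} 77(3).

\bibitem[Chan et~al.(2021)]{CFLLW21}
Chan, H., A. Filos-Ratsikas, B. Li, M. Li, and C. Wang. 2021. Mechanism design for facility location problems: A survey. In \emph{Proceedings of IJCAI}, 4356--4365.

\bibitem[Chen et~al.(2020)]{CLW20}
Chen, X., M. Li, and C. Wang. 2020. Favorite-candidate voting for eliminating the least popular candidate in a metric space. In \emph{Proceedings of AAAI}. arXiv:1911.12109.

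\bibitem[Feldman et~al.(2016)]{FFG16}
Feldman, M., A. Fiat, and I. Golomb. 2016. On voting and facility location. In \emph{Proceedings of ACM EC}. arXiv:1512.05868.

\bibitem[Fotakis and Tzamos(2014)]{FT14}
Fotakis, D., and C. Tzamos. 2014. On the power of deterministic mechanisms for facility location games. \emph{ACM Transactions on Economics and Computation} 2(4).

\bibitem[Fotakis and Tzamos(2016)]{FT16}
Fotakis, D., and C. Tzamos. 2016. Strategyproof facility location for concave cost functions. \emph{Algorithmica} 76(1).

\bibitem[Jia(2026)]{Jia26}
Jia, J. 2026. Product gap mechanisms for multi-facility location. arXiv:2608.19633.

\bibitem[Kanellopoulos and Voudouris(2026)]{KV26}
Kanellopoulos, P., and A.~A. Voudouris. 2026. Truthful two-facility location with candidate locations in metric spaces. arXiv:2610.18006.

\bibitem[Lu et~al.(2010)]{LSWZ10}
Lu, P., X. Sun, Y. Wang, and Z.~A. Zhu. 2010. Asymptotically optimal strategy-proof mechanisms for two-facility games. In \emph{Proceedings of ACM EC}.

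\bibitem[Ma and Peng(2026)]{MP26}
Ma, M., and B. Peng. 2026. Breaking the 4-approximation barrier in strategyproof two-facility location. arXiv:2608.09061.

\bibitem[Procaccia and Tennenholtz(2013)]{PT13}
Procaccia, A.~D., and M. Tennenholtz. 2013. Approximate mechanism design without money. \emph{ACM Transactions on Economics and Computation} 1(4).

\bibitem[Sui and Boutilier(2015)]{SB15}
Sui, X., and C. Boutilier. 2015. Approximately strategy-proof mechanisms for (constrained) facility location. In \emph{Proceedings of AAMAS}.

\bibitem[Tang et~al.(2020)]{TWZZ20}
Tang, Z., C. Wang, M. Zhang, and Y. Zhao. 2020. Mechanism design for facility location games with candidate locations. arXiv:2010.09640.

\bibitem[Walsh(2020)]{Wal20}
Walsh, T. 2020. Strategy proof mechanisms for facility location at limited locations. arXiv:2009.07982.

\end{thebibliography}

\appendix

\section{Omitted proofs.}\label{app}

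\subsection{Proof of Lemma~\ref{lem:group}.}

\begin{proof}
Pass from $\bx$ to $\bx'$ by changing the reports of the agents in $S$ one at a time. In each step one agent changes her report from $x$ to another point, and all other reports stay fixed. Strategyproofness for that agent, with true location $x$, says that the expectation of $d(x,F)$ does not decrease in this step.
\end{proof}

The same argument applies to gains under condition (A1) of Definition~\ref{def:admissible}.

\subsection{Proof of Proposition~\ref{prop:known}(iv).}

\begin{proof}
We use the rule of \citet{CLW20} that minimizes projection distance. Assign each agent to a candidate nearest to her report. For $c\in C$, let $n_c$ be the number of agents assigned to $c$, and let $\rho_c=d(c,C\setminus\{c\})>0$. Open every candidate except one that minimizes the score $n_c\rho_c$. All ties are broken by a fixed order on $C$.

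An agent whose assigned candidate is open cannot gain by misreporting. Suppose instead that her assigned candidate $c$ is closed. A report that changes her assignment lowers the score of $c$ and lowers no other score, so $c$ remains closed. The mechanism is therefore strategyproof.

Let $c$ be the closed candidate, and let $C\setminus\{c^*\}$ be an optimal outcome. Consider an agent $i$ who is assigned to $c^*$ and is served by $c'$ in the optimum. Then $\rho_{c^*}\le d(c^*,x_i)+d(x_i,c')\le2d(x_i,c')$. Hence $n_c\rho_c\le n_{c^*}\rho_{c^*}\le2\,\OPT_k(\bx)$. The social cost of the mechanism is at most $\sum_i d(x_i,C)+n_c\rho_c\le3\,\OPT_k(\bx)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ends}.}

\begin{proof}
Consider the profile $(c_0,v)$. Since $c_0=1$, its optimal cost is at most $m$ by \eqref{eq:opt}. If $c_0\in F$, then $F$ omits at least one of the $k$ points $0,v,w_1,\dots,w_{k-2}$. Omitting $0$ costs at least $M$, omitting $v$ costs at least $H$, and omitting some $w_i$ costs at least $W$. By \eqref{eq:eps}, the social cost is at least $H$ in each case. Thus $p_0H\le\alpha m$, which gives $p_0\le1/4$.

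Now consider the profile $(c_J,v)$. Its optimal cost is at most $H$ by \eqref{eq:opt}. If $c_J\notin F$, the group pays at least $mL^J/2$ by \eqref{eq:spacing}. Therefore
\[
1-p_J\le\frac{2\alpha H}{mL^J}=\frac{8\alpha^2}{L^J}\le\frac14. \qedhere
\]
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:sqrt} and~\ref{cor:few}.}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
Let
\[
J=\left\lceil\frac{2\log N}{\log\log N}\right\rceil,\qquad
L=16J,\qquad
\alpha=\left\lfloor\sqrt{\frac{N}{2^{21}J^5}}\right\rfloor .
\]
For large $N$ we have $\alpha\ge1$ and $\log J\ge\frac12\log\log N$. The latter gives $L^J\ge J^J\ge N\ge32\alpha^2$. Also $2^{13}\alpha^2L^2J^3=2^{21}\alpha^2J^5\le N$. Thus \eqref{eq:conditions} holds. By Theorem~\ref{thm:line}, there is a candidate set on which every strategyproof mechanism has ratio at least $\alpha$, and $\alpha$ has the stated order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:few}]
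For a positive integer $\alpha$, let $L=\lceil(32\alpha^2)^{1/J}\rceil$. Then $L^J\ge32\alpha^2$, and $L\ge16J$ once $\alpha$ is large. Since $L\le64\alpha^{2/J}$, the last condition in \eqref{eq:conditions} holds whenever $n-k\ge2^{25}J^3\alpha^{2+4/J}$. The largest such $\alpha$ is $\Omega(n^{J/(2J+4)})$, and Theorem~\ref{thm:line} applies to it.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:many}.}

\begin{proof}
Fix $\alpha$ and use induction on $t$. For $t=0$, take $N=1$ and let $Y=D$ consist of one nonzero vector. Now let $t\ge1$, and let $(Y',D')$ and $N'$ be given by the statement for $t-1$. Let $R$ be a positive integer such that $\|y\|\le R$ for all $y\in Y'$.

\paragraph{The arena.}
Define
\[
\eta_i=12^{\,i-t-2}\quad(1\le i\le t+2),\qquad
Q=\frac{\alpha(1+3N'R)}{\eta_1},\qquad
m=1+tN'Q^{t+1}.
\]
Note that $\eta_{t+2}=1$, and that $Q$ is an integer with $Q\ge4$. Take orthonormal vectors $u_0,u_1,\dots,u_{t+1}$. The new arena has three kinds of points.
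\begin{enumerate}
\item For $1\le i\le t+1$, it contains the candidate $c_i=Q^iu_i$.
\item For $1\le j\le t$, it contains a copy $(Y_j,D_j)$ of $(Y',D')$, scaled about the origin by $\lambda_j=3mQ^j$. The copies lie in subspaces that are orthogonal to each other and to all of the $u_i$.
\item It contains points $g_1,\dots,g_t$ and $g$, none of which is a candidate. The point $g_j$ lies in the span of $u_0,\dots,u_j$ and satisfies
\[
\|g_j\|=2Q^j,\qquad \|g_j-c_i\|=\|g_j\|-1\quad(1\le i\le j).
\]
The point $g$ lies in the span of $u_0,\dots,u_{t+1}$ and satisfies
\[
\|g\|=2Q^{t+1},\qquad \|g-c_i\|=\|g\|-(1-\eta_i)\quad(1\le i\le t+1).
\]
\end{enumerate}

To see that the last points exist, fix $j\le t+1$ and $\beta_1,\dots,\beta_j\in[0,1]$, and let $\rho=2Q^j$. For $1\le i\le j$, set
\[
y_i=\frac{Q^{2i}+2\rho\beta_i-\beta_i^2}{2Q^i}.
\]
Then $0\le y_i\le Q^i/2+\rho/Q^i$. Since $Q\ge4$, we have $\sum_{i=1}^j y_i\le\rho/3+\rho/3<\rho$. We can therefore choose $y_0$ so that $y=\sum_{i=0}^jy_iu_i$ has norm $\rho$. This point satisfies $\|y-c_i\|^2=\rho^2-2y_iQ^i+Q^{2i}=(\rho-\beta_i)^2$, as required.

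Let $Y$ be the set of all of the points above, and let $D=\{c_1,\dots,c_{t+1}\}\cup D_1\cup\dots\cup D_t$. The points of $D$ are nonzero and pairwise orthogonal. By orthogonality, for every $F\subseteq D$,
\begin{align}
\gamma(g_j,F)&=\one\big[F\cap\{c_1,\dots,c_j\}\ne\emptyset\big],\label{eq:gj}\\
\gamma(g,F)&=1-\eta_{i(F)},\label{eq:g}
\end{align}
where $i(F)$ is the least $i$ with $c_i\in F$, and $i(F)=t+2$ if there is no such $i$.

\paragraph{The profiles.}
There are $N=m+tN'$ agents: a \emph{group} of $m$ agents, and $t$ \emph{blocks} of $N'$ agents each. For $1\le j\le t$, $y\in Y$ and $\bz\in Y_j^{N'}$, let $P_j(y,\bz)$ be the following profile. The group reports $y$, block $j$ reports $\bz$, and for each $i\ne j$ every agent in block $i$ reports $c_{i+1}$. The norms of the reports of the blocks other than $j$ sum to at most $tN'Q^{t+1}=m-1$.

Consider any $\alpha$-admissible rule on $(Y,D)$, and fix $j$. Define a rule for $N'$ agents on $(Y',D')$ as follows. Identify $(Y',D')$ with its scaled copy $(Y_j,D_j)$. On input $\bz$, draw $F$ at the profile $P_j(g_j,\bz)$ and return $F\cap D_j$.

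This rule satisfies (A1), because the points of $Y_j$ are orthogonal to every candidate outside $D_j$. To check (A2), apply (A2) for the original rule to a candidate in $D_j$. No agent outside block $j$ is at this candidate. One plus the sum of the norms of the reports outside block $j$ is at most $m+2mQ^j\le\lambda_j$. Dividing the inequality by $\lambda_j$ therefore gives (A2) on $(Y',D')$.

By the induction hypothesis, for each $j$ there is a vector $\bz_j\in Y_j^{N'}$ such that
\[
\E_{P_j(g_j,\bz_j)}\big[|F\cap D_j|\big]\ge\frac{t-1}{3}.
\]
Let $A_j$ be the event that $F$ contains at least one of $c_1,\dots,c_j$.

\paragraph{Case 1.}
Suppose that $\Prob_{P_j(g_j,\bz_j)}[A_j]\ge1/2$ for some $j$. The candidates $c_1,\dots,c_j$ are not in $D_j$. Hence the expected size of $F$ at this profile is at least $(t-1)/3+1/2\ge t/3$.

\paragraph{Case 2.}
Suppose that $\Prob_{P_j(g_j,\bz_j)}[A_j]<1/2$ for every $j$. We first show that
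\begin{equation}\label{eq:forced}
\Prob_{P_j(g,\bz_j)}[c_{j+1}\in F]\ge\frac13\qquad\text{for every }j\in\{1,\dots,t\}.
\end{equation}
A group at $g_j$ can report $g$. By \eqref{eq:gj} and Lemma~\ref{lem:group}, applied to gains,
\begin{equation}\label{eq:half}
\Prob_{P_j(g,\bz_j)}[A_j]<\frac12.
\end{equation}
Next apply (A2) to the candidate $c_{j+1}$ at the profile $P_j(c_{j+1},\bz_j)$. The norms of the reports of block $j$ sum to at most $N'R\lambda_j$, so
\[
mQ^{j+1}\,\Prob_{P_j(c_{j+1},\bz_j)}[c_{j+1}\notin F]
\le\alpha\,(m+N'R\lambda_j)\le\alpha mQ^j(1+3N'R).
\]
By the choice of $Q$, this probability is at most $\eta_1$. By \eqref{eq:g}, a group at $g$ that reports $c_{j+1}$ therefore has expected gain at least $(1-\eta_1)(1-\eta_{j+1})\ge1-2\eta_{j+1}$. Lemma~\ref{lem:group} gives
\[
\E_{P_j(g,\bz_j)}\big[\eta_{i(F)}\big]\le2\eta_{j+1}.
\]
If $F$ contains none of $c_1,\dots,c_{j+1}$, then $\eta_{i(F)}\ge\eta_{j+2}=12\eta_{j+1}$. By Markov's inequality, this event has probability at most $1/6$ at $P_j(g,\bz_j)$. Together with \eqref{eq:half}, this shows that $c_{j+1}\in F$ with probability at least $1-1/6-1/2=1/3$, which is \eqref{eq:forced}.

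Finally, let $\bx$ be the profile in which the group is at $g$ and, for every $j$, all of block $j$ is at $c_{j+1}$. If block $j$ reports $\bz_j$ instead, the profile becomes $P_j(g,\bz_j)$. By \eqref{eq:owngain}, Lemma~\ref{lem:group} and \eqref{eq:forced}, we have $\Prob_{\bx}[c_{j+1}\in F]\ge1/3$ for every $j\in\{1,\dots,t\}$. Summing over $j$ gives $\E_{\bx}[|F|]\ge t/3$.
\end{proof}

\end{document}
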